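\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
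\newcommand{\Pp}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{\large\bf CLASSIFICATION OF THE SOLUTIONS TO AN ISDE WITH LOGARITHMIC INTERACTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an infinite system of stochastic differential equations (ISDE) with logarithmic interaction, obtained for $\beta=2$ by Assiotis and Mirsajjadi as a limit of the Rider--Valk\'o dynamics. It is known to have many weak solutions from the same initial condition. For every $\beta>0$ we determine all of its solutions. Each solution has an influx, a non-decreasing process which records the mass entering from the origin, and every influx and every summable initial condition give rise to exactly one solution, pathwise. We deduce that the finite particle systems converge in probability, from every initial condition, to an infinite-dimensional Feller diffusion which is a strong solution. We prove that the paths of the Rider--Valk\'o and $\mathsf{GL}_N(\mathbb{C})$ limits are rigid, find the deterministic curves they follow, and obtain pathwise uniqueness among rigid solutions. Finally, we prove exponential convergence to equilibrium with the optimal exponent. The main ingredient is a stability estimate for the minimum of two solutions. It does not rely on intertwinings or determinantal formulae.
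\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Infinite systems of Brownian particles with logarithmic interaction describe the local limits of random matrix dynamics. The interaction has long range, so the motion of one particle can depend on what happens infinitely many labels away. Accordingly, the uniqueness theorems for such equations apply within restricted classes of solutions, see \cite{Tsai,OT,AL1}. This paper is about the ISDE
\begin{equation}\label{ISDE}
\dd\x_i(t)=\x_i(t)\dd\w_i(t)-\frac{\eta}{2}\x_i(t)\dd t+\frac{\beta}{2}\sum_{j\neq i}\frac{\x_i(t)\x_j(t)}{\x_i(t)-\x_j(t)}\dd t,\qquad i\in\mathbb{N},
\end{equation}
where $\beta>0$, $\eta\in\R$ and $\x_1\ge\x_2\ge\dots\ge0$. In the coordinates $\log\x_i$, nearby particles repel as in Dyson Brownian motion with parameter $\beta$.

For $\beta=2$, Assiotis and Mirsajjadi \cite{AM1} proved that the eigenvalue dynamics of Rider and Valk\'o \cite{RV} converge in law to a Feller diffusion. They showed that it gives weak solutions of \eqref{ISDE} from every summable sequence of distinct positive points, and that such solutions are not unique. In \cite{AM2} they found further solutions, coming from the singular values of Brownian motion on $\mathsf{GL}_N(\mathbb{C})$. They conjectured there that the particles in both models follow deterministic curves up to lower order fluctuations, and proposed this rigidity as a way to recover uniqueness. Assiotis and Li \cite{AL2} then proved, still for $\beta=2$, uniqueness in law for two equations on entire functions, one for each model. The reciprocals of the zeros of these functions are the particles.

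This leaves open what the solutions of \eqref{ISDE} itself are. We answer this question completely, for all $\beta>0$, and use the answer to settle the problems on rigid paths and on the rate of convergence to equilibrium raised in \cite[Section 1.5]{AM1} and \cite{AM2}.

\subsection{Main results}

Throughout, $\theta=\beta/2$, the filtration $(\F_t)_{t\ge0}$ satisfies the usual conditions, and $\w=(\w_i)_{i\ge1}$ are independent standard $(\F_t)$-Brownian motions. We write
\[
\W=\left\{\bx\in\R^{\mathbb{N}}:x_1\ge x_2\ge\dots\ge0\right\},\qquad \|\bx\|=\sum_{i\ge1}|x_i|.
\]
Put $F(a,b)=ab/(a-b)$ for $a\neq b$, with the conventions $F(0,0)=0$ and $|F(a,a)|=\infty$ for $a>0$.

\begin{defn}\label{DefSol}
A solution of \eqref{ISDE} is an adapted $\W$-valued process $\x$ with continuous coordinates such that, almost surely, for all $i$ and $t$, we have $\int_0^t\sum_{j\neq i}|F(\x_i,\x_j)|\dd u<\infty$ and \eqref{ISDE} holds in integral form.
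\end{defn}

\begin{defn}
An influx is an adapted, real-valued, non-decreasing and left-continuous process $\A$ with $\A(0)=0$.
\end{defn}

Definition \ref{DefSol} only asks that the equation makes sense. It allows coinciding coordinates and coordinates at zero, and it imposes no condition on the tail of the configuration. Our main theorem puts the solutions in bijection with pairs consisting of an initial condition and an influx.

\begin{thm}\label{ThmClass}
Let $\beta>0$ and $\eta\in\R$.
\begin{enumerate}
\item[(i)] Let $\x$ be a solution of \eqref{ISDE}. Almost surely $\|\x(t)\|<\infty$ for all $t\ge0$, and the process $\A$ defined by
\begin{equation}\label{Influx}
\|\x(t)\|=\|\x(0)\|+\sum_{i\ge1}\int_0^t\x_i\dd\w_i-\frac{\eta}{2}\int_0^t\|\x\|\dd u+\A(t)
\end{equation}
is an influx. For each $t$, in probability,
\begin{equation}\label{InfluxTail}
\A(t)=\lim_{\lambda\to\infty}\frac{\beta}{4\lambda}\int_0^t\bigg(\sum_{i\ge1}\frac{\lambda\x_i(u)}{1+\lambda\x_i(u)}\bigg)^2\dd u.
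\end{equation}
\item[(ii)] Let $\x(0)\in\W$ be $\F_0$-measurable with $\|\x(0)\|<\infty$, and let $\A$ be any influx. Up to indistinguishability, there is exactly one solution with this initial condition and this influx. It is adapted to the usual augmentation of the filtration generated by $\x(0)$, $\w$ and $\A$.
\item[(iii)] For every solution, almost surely for all $i$ and $t>0$, the following hold. If $\x_i(0)>0$ or $\A(t)>0$, then $\x_i(t)>0$. If $\beta\ge1$ and $\x_i(t)>0$, then $\x_i(t)>\x_{i+1}(t)$.
\end{enumerate}
\end{thm}

The influx may be random, singular or discontinuous. A deterministic influx gives a strong solution. By \eqref{InfluxTail}, the influx is not affected by changing finitely many coordinates, so it acts as a boundary condition at the origin. The restriction $\beta\ge1$ in (iii) is necessary, see Remark \ref{RmkCollide}.

We turn to finite systems. For $\kappa\ge0$ consider
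\begin{equation}\label{FSDE}
\dd\x_i^{(N)}=\x_i^{(N)}\dd\w_i-\frac{\eta}{2}\x_i^{(N)}\dd t+\frac{\kappa}{N}\dd t+\frac{\beta}{2}\sum_{j\le N,\,j\neq i}F\big(\x_i^{(N)},\x_j^{(N)}\big)\dd t,\qquad i\le N,
\end{equation}
with $\x_i^{(N)}\equiv0$ for $i>N$. This equation is well posed by Lemma \ref{LemFinite}. For $\beta=2$ it is the rescaled Rider--Valk\'o model when $\kappa=1/2$, and the rescaled $\mathsf{GL}_N(\mathbb{C})$ model when $\kappa=0$. Following \cite{AM1}, we regard $\X^{(N)}=(\x^{(N)},\|\x^{(N)}\|)$ as a process in
\[
\Omega_+=\left\{\omega=(\bx,\gamma)\in\W\times\R_+:\|\bx\|\le\gamma\right\}.
\]
This space carries the product topology, in which the sets $\{\gamma\le R\}$ are compact.

\begin{defn}
Fix $\kappa\ge0$. For $\omega=(\bx,\gamma)\in\Omega_+$, let $\x^\omega$ be the solution of \eqref{ISDE} started from $\bx$ with influx
\[
\A(t)=(\gamma-\|\bx\|)\one_{t>0}+\kappa t.
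\]
Put $\bg(0)=\gamma$, $\bg(t)=\|\x^\omega(t)\|$ for $t>0$, and $\X^\omega=(\x^\omega,\bg)$. The same notation is used when $\omega$ is random and $\F_0$-measurable.
\end{defn}

\begin{thm}\label{ThmConv}
Let $\beta>0$, $\eta\in\R$ and $\kappa\ge0$. The processes $\X^\omega$ form a Feller process on $\Omega_+$ with continuous paths. If $\X^{(N)}(0)\to\omega$ in $\Omega_+$, and all systems are driven by the same Brownian motions, then
\[
\X^{(N)}\longrightarrow\X^\omega\quad\text{in probability in }C(\R_+,\Omega_+).
\]
Moreover, $\sup_{t_0\le t\le T}\|\x^{(N)}(t)-\x^\omega(t)\|\to0$ in probability for $0<t_0<T$. If $\gamma=\|\bx\|$, one may take $t_0=0$.
\end{thm}

For $\beta=2$ and $\kappa=1/2$, the process $\X^\omega$ therefore has the law of the diffusion of \cite[Theorem 1.3]{AM1}. Thus the weak solutions of \cite[Theorem 1.4]{AM1} are strong, and that diffusion solves the ISDE from every point of $\Omega_+$. The next result gives the rigidity of the paths.

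\begin{thm}\label{ThmRigid}
Let $\beta>0$, $\eta\in\R$, $\kappa\ge0$ and $\omega=(\bx,\gamma)\in\Omega_+$.
\begin{enumerate}
\item[(i)] Almost surely, $\x=\x^\omega$ satisfies
\begin{equation}\label{Rigid}
\lim_{k\to\infty}k^2\x_k(t)=\frac{16\kappa}{\beta\pi^2},\quad\text{locally uniformly in }t\in(0,\infty).
\end{equation}
\item[(ii)] Suppose $\kappa=0$ and $\gamma>x_1+\dots+x_k$ for every $k$. Then almost surely, locally uniformly in $t\in(0,\infty)$,
\[
\log\x_k^\omega(t)=\log\Big(\gamma-\sum_{i<k}x_i\Big)-\frac{\beta}{2}kt+O(\log k),\qquad k\to\infty.
\]
\item[(iii)] If a solution $\x$ started from $\bx$ almost surely satisfies \eqref{Rigid} and $\lim_{t\downarrow0}\|\x(t)\|=\gamma$, then $\x=\x^\omega$.
\end{enumerate}
\end{thm}

The case excluded in (ii) is a finite particle system. For $\beta=2$, $\eta=0$ and $\omega=(\mathbf{0},1)$, part (ii) applies to the line ensemble of Ahn \cite{Ahn}.

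For the long-time behaviour we take $\kappa=1/2$; other positive values follow by scaling space. Let $\eta>-1$, and let $u_1<\dots<u_N$ have density proportional to
\begin{equation}\label{Laguerre}
\prod_{i<j}|u_i-u_j|^\beta\prod_{i=1}^Nu_i^\eta\e^{-u_i/N}.
\end{equation}
Ram\'irez and Rider \cite[Theorem 1]{RR} proved that, for each $k$, $(u_1,\dots,u_k)$ converges in law to $\frac{\beta}{2}(\Lambda_1,\dots,\Lambda_k)$ as $N\to\infty$. Here $0<\Lambda_1<\Lambda_2<\cdots$ are the eigenvalues of the stochastic Bessel operator with parameters $\beta$ and $a=2(1+\eta)/\beta-1$. Define
\[
p=\min\Big\{1,\frac{1+\eta}{2}\Big\},\qquad
\mathfrak{g}=\frac{p(1+\eta-p)}{2}=\begin{cases}(1+\eta)^2/8,&-1<\eta\le1,\\ \eta/2,&\eta\ge1.\end{cases}
\]

\begin{thm}\label{ThmEq}
Let $\beta>0$ and $\kappa=1/2$. If $\eta\le-1$, then $\bg(t)\to\infty$ in probability from every initial condition. If $\eta>-1$, the Feller process has a unique invariant probability measure $\mathfrak{M}$. It is reversible, and it is the law of $(\bx,\|\bx\|)$ for $x_i=2/(\beta\Lambda_i)$. Let $\x^{\mathrm{eq}}$ be the stationary solution driven by the same Brownian motions as $\x^\omega$. Then, for all $\omega\in\Omega_+$ and $t>0$,
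\begin{equation}\label{Rate}
\E\left[\frac{\|\x^\omega(t)-\x^{\mathrm{eq}}(t)\|}{1+\|\x^\omega(t)\|+\|\x^{\mathrm{eq}}(t)\|}\right]\le C_{\beta,\eta}(1+\gamma)^p\e^{-\mathfrak{g}t}.
\end{equation}
The spectral gap in $L^2(\mathfrak{M})$ equals $\mathfrak{g}$, and no coupling satisfies \eqref{Rate} with a larger exponent.
\end{thm}

\subsection{Strategy of proof}

\textbf{(a) Stability.} The drift in \eqref{ISDE} conserves mass and preserves order. Hence the minimum of two solutions solves the same equation with an additional non-negative forcing. This forcing has finite total mass, which prevents the difference of the two solutions from having large positive and negative parts far out in the tail. It remains to exclude a large difference of one sign. For this we use the logarithm of the characteristic polynomial, $\sum_i\log(1+\e^s\x_i)$. To leading order it solves a forced Burgers equation in integrated form, and the influx cancels when two solutions are subtracted. A weighted energy estimate controls the difference. Together, these two facts give a scale at which the solutions exchange almost the same mass with their tails, and an $\ell^1$ estimate cut off at that scale finishes the argument.

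\textbf{(b) The ISDE.} The stability estimate shows that finite approximations form a Cauchy sequence. The limit could a priori contain reflection terms carried by collisions. A local time computation shows that these terms form a convex sequence in the particle label. They are also bounded by the total mass, so they vanish.

\textbf{(c) Rigidity and equilibrium.} For $\kappa>0$, rigidity follows from the same energy estimate, now comparing with the stationary solution of the Burgers equation. For $\kappa=0$ we use ratios of elementary symmetric polynomials. The rate of convergence comes from monotonicity and a duality with the one-particle diffusion.

\subsection{Previous approaches}

\textbf{(1)} The convergence theorems of \cite{AM1,AM2} use the method of intertwiners and concern $\beta=2$. We take from these papers the space $\Omega_+$ and the idea of following the characteristic polynomial. Mirsajjadi \cite{Mir} studies the $\mathsf{GL}_N(\mathbb{C})$ limit from general initial conditions through its determinantal structure, with preliminary progress on rigid paths in that case. The uniqueness in law of \cite{AL2} corresponds to $\beta=2$ and $\kappa\in\{0,1/2\}$, and is proved by duality. Our Lemma \ref{LemDual} is a version for general $\beta$ of the one-point case of that duality, and the random variable in it also appears in \cite{AN}. Combining duality with a coupling to obtain rates was suggested in \cite{AL2}.

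\textbf{(2)} Monotonicity is a familiar tool for Dyson Brownian motion, see \cite{AGZ,Tsai,BDLL}. For the bulk ISDE with $\beta\ge1$ it gives pathwise uniqueness among solutions with regular gaps \cite{Tsai,AL1}. The link between order, conservation of mass and $\ell^1$ contraction is due to Crandall and Tartar \cite{CT}. Burgers-type equations for transforms of the particles were used in \cite{RS}, and at the edge for general $\beta$ in \cite{HZ}. The use of local times to remove boundary terms follows C\'epa and L\'epingle \cite{CL}. As far as we know, the classification by the influx and the stability estimate behind it are new.

\subsection{Open problems}

\begin{enumerate}
\item \textbf{Rates in $N$.} Our stability estimate has a logarithmic modulus. We do not know the true rate in Theorem \ref{ThmConv}, or the size of the error in \eqref{Rigid} for $\kappa>0$.
\item \textbf{Gibbs property and correlations.} We do not address the questions of \cite{AM1} on these topics.
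\item \textbf{Particles of both signs.} Positivity is used throughout, so the Cauchy model of \cite{AM1,AM2} is not covered.
\end{enumerate}

\paragraph{Organisation of the paper} Section \ref{SecStab} contains the stability estimate. Theorems \ref{ThmClass} and \ref{ThmConv} are proved in Section \ref{SecISDE}, Theorem \ref{ThmRigid} in Section \ref{SecRigid}, and Theorem \ref{ThmEq} in Section \ref{SecEq}.

\section{Stability of forced solutions}\label{SecStab}

\subsection{Mass balance}

For $\bx\in\W$ and $i<j$ write $F_{ij}(\bx)=F(x_i,x_j)\in[0,\infty]$, and put
\[
b_i(\bx)=\theta\sum_{j>i}F_{ij}(\bx)-\theta\sum_{j<i}F_{ji}(\bx).
\]
We will use the elementary relations, with $0/0=0$,
\begin{equation}\label{Elem}
F_{ij}(\bx)=x_j+\frac{x_j^2}{x_i-x_j},\qquad x_k\le\frac{\|\bx\|}{k},\qquad\sum_{i>k}x_i^2\le\frac{\|\bx\|^2}{k}.
\end{equation}
The following class contains the solutions of both \eqref{ISDE} and \eqref{FSDE}.

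\begin{defn}
A forced solution is a process as in Definition \ref{DefSol}, except that its equation is
\[
\dd\x_i=\x_i\dd\w_i-\frac{\eta}{2}\x_i\dd t+b_i(\x)\dd t+\dd\K_i,\qquad i\in\mathbb{N},
\]
where the $\K_i$ are continuous, adapted and non-decreasing, with $\K_i(0)=0$. We call $\K$ the forcing.
\end{defn}

For a forced solution define
\[
\Ss_k=\sum_{i\le k}\x_i,\qquad \Y_k(t)=\sum_{i\le k}\int_0^t\x_i\dd\w_i-\frac{\eta}{2}\int_0^t\Ss_k\dd u,\qquad \J_k(t)=\theta\int_0^t\sum_{i\le k<j}F_{ij}(\x)\dd u.
\]
Adding the first $k$ equations gives
\begin{equation}\label{Partial}
\Ss_k-\Y_k=\Ss_k(0)+\J_k+\sum_{i\le k}\K_i.
\end{equation}

\begin{lem}\label{LemMass}
Let $\x$ be a forced solution. Almost surely $\|\x(t)\|<\infty$ for all $t$, the process
\[
\Y(t)=\sum_{i\ge1}\int_0^t\x_i\dd\w_i-\frac{\eta}{2}\int_0^t\|\x\|\dd u
\]
is continuous, and $\B=\|\x\|-\Y$ is non-decreasing and left-continuous, with $\B\ge\|\x(0)\|+\sum_i\K_i$. For $r,R,T>0$,
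\begin{equation}\label{Tight}
\Pp\Big(\sup_{t\le T}\|\x(t)\|>R\Big)\le\Pp\big(\B(T)>r\big)+\frac{r\e^{|\eta|T/2}}{R}.
\end{equation}
\end{lem}

We call $\B$ the supply of $\x$. When $\K=0$, we have $\B=\|\x(0)\|+\A$.

\begin{proof}
Since $F_{1j}(\x)\ge\x_j$, the process $\|\x\|$ is locally integrable in time, and so is $\sum_i\x_i^2\le\x_1\|\x\|$. Hence $\Y$ is well defined and continuous, and along a subsequence $\Y_k\to\Y$ locally uniformly, almost surely. By \eqref{Partial}, $\B$ is a pointwise limit of non-decreasing functions and obeys the stated lower bound. It is finite at almost every time, hence at every time. It is also lower semicontinuous, hence left-continuous.

Let $\sigma=\inf\{t:\B(t)>r\}$. If $\sigma>0$, then $r+\Y\ge\|\x\|$ on $[0,\sigma]$. Therefore $\e^{-|\eta|t/2}(r+\Y(t))$, stopped at $\sigma$, is a non-negative local supermartingale started from $r$. The maximal inequality gives \eqref{Tight}.
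\end{proof}

For $\lambda>0$, let $\varphi_\lambda(x)=x-\lambda^{-1}\log(1+\lambda x)$, so that $\varphi_\lambda'(x)=\lambda x/(1+\lambda x)$. Define
\[
h_i=\varphi_\lambda'(\x_i),\qquad H=\sum_ih_i,\qquad H_2=\sum_ih_i^2,\qquad\Phi=\sum_i\varphi_\lambda(\x_i),\qquad L=\sum_i\log(1+\lambda\x_i).
\]
We always write $\lambda=\e^s$ and regard these as functions of $(s,t)$. Then
\begin{equation}\label{HBounds}
\partial_sL=H,\qquad0\le\partial_sH\le H\le L\le\lambda\|\x\|,\qquad H_2\le\min\{H,H^2\}.
\end{equation}

\begin{lem}\label{LemIto}
For a forced solution, $\Phi$ and $L-\lambda\B$ are continuous semimartingales, and
\begin{align}
\dd\Phi&=\sum_i\x_ih_i\dd\w_i+\Big[\frac{\theta H^2+(1-\theta)H_2}{2\lambda}-\frac{\eta}{2}\sum_i\x_ih_i\Big]\dd t+\sum_ih_i\dd\K_i,\label{ItoPhi}\\
\dd(L-\lambda\B)&=\sum_ih_i\dd\w_i-\frac12\big[\theta H^2+\eta H+(1-\theta)H_2\big]\dd t-\lambda\sum_ih_i\dd\K_i.\label{ItoL}
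\end{align}
If $\tau\le T$ is a stopping time and $\|\x\|\le R$ on $[0,\tau]$, then
\begin{equation}\label{HSquare}
\E\int_0^\tau H^2\dd t\le C\lambda,\qquad C=C(\beta,\eta,R,T).
\end{equation}
\end{lem}

\begin{proof}
Apply It\^o's formula to $\sum_{i\le k}\varphi_\lambda(\x_i)$. The second order term is $\sum_{i\le k}h_i^2/(2\lambda)$. Since $(h_i-h_j)F_{ij}=h_ih_j/\lambda$ whenever $F_{ij}$ is finite, the interaction contributes
\[
\frac{\theta}{\lambda}\sum_{i\le k,\ j>i}h_ih_j+\theta\sum_{i\le k<j}h_jF_{ij}.
\]
The first sum increases to $\theta(H^2-H_2)/(2\lambda)$. By \eqref{Elem}, the integral of the second over $[0,t]$ is at most $\lambda k^{-1}\J_k(t)\sup_{[0,t]}\|\x\|$. This tends to zero along the subsequence in the previous proof, since $\J_k(t)$ is bounded along it. The other terms converge by dominated convergence, which proves \eqref{ItoPhi}. Equation \eqref{ItoL} follows from $L-\lambda\B=\lambda(\Y-\Phi)$ and $\lambda\x_i(1-h_i)=h_i$. For \eqref{HSquare}, take expectations in \eqref{ItoPhi} and use $0\le\Phi\le\|\x\|$ and $\theta H^2+(1-\theta)H_2\ge\min\{\theta,1\}H^2$.
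\end{proof}

\subsection{The minimum of two solutions}

Let $\x,\x'$ be forced solutions driven by the same Brownian motions. Primes will mark the quantities attached to $\x'$. Put $\delta_i=\x_i-\x_i'$ and
\[
\mathsf{v}_k=\min\Big\{\sum_{j>k}\delta_j^+,\ \sum_{j>k}\delta_j^-\Big\}.
\]

\begin{lem}\label{LemMin}
The coordinatewise minimum $\m=\x\wedge\x'$ is a forced solution, and its forcing satisfies
\[
\dd\K_i^{\m}\ge\theta\mathsf{v}_i\dd t+\one_{\delta_i\le0}\dd\K_i+\one_{\delta_i>0}\dd\K_i'.
\]
\end{lem}

\begin{proof}
We have $\dd\langle\delta_i\rangle=\delta_i^2\dd t$, so by the occupation formula the local time of $\delta_i$ at zero vanishes \cite[Chapter IX, Lemma 3.3]{RY}. Tanaka's formula gives
\[
\dd\m_i=\one_{\delta_i\le0}\dd\x_i+\one_{\delta_i>0}\dd\x_i'.
\]
For $a>b\ge0$, the function $F(a,b)$ is non-increasing in $a$, and $\partial_bF(a,b)=a^2/(a-b)^2\ge1$. In particular $F_{ij}(\m)\le F_{ij}(\x)+F_{ij}(\x')$, so the drift at $\m$ is integrable. At almost every time with $\delta_i\le0$ we have $\m_i=\x_i$ and
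\[
b_i(\x)-b_i(\m)=\theta\sum_{j>i}\big[F(\x_i,\x_j)-F(\x_i,\m_j)\big]+\theta\sum_{j<i}\big[F(\m_j,\x_i)-F(\x_j,\x_i)\big].
\]
The second sum is non-negative. The first is at least $\sum_{j>i}(\x_j-\m_j)=\sum_{j>i}\delta_j^+\ge\mathsf{v}_i$. The case $\delta_i>0$ is symmetric.
\end{proof}

\subsection{The stability theorem}

Fix $R,T\ge1$ and assume $\|\x(0)\|+\|\x'(0)\|\le R/2$. Let
\[
\tau=T\wedge\inf\big\{t:\|\x(t)\|+\|\x'(t)\|+\B(t)+\B'(t)>R\big\}.
\]
By left-continuity, the sum in this definition is at most $R$ on $[0,\tau]$. We measure the difference between the data by
\[
\varepsilon=\E\Big[\sum_i\big|\x_i(0)^2-\x_i'(0)^2\big|+\int_0^\tau|\B-\B'|\dd t+\chi(\tau)\Big],
\]
where $\chi(t)=\sum_i\int_0^t(\x_i\dd\K_i+\x_i'\dd\K_i')$. In the rest of this section, $C$ denotes constants depending only on $\beta,\eta,R,T$, while $C_S$ may also depend on $S$. The random variable in the definition of $\varepsilon$ is bounded by $C$.

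\begin{thm}\label{ThmStab}
For all $S\ge1$ and $a>0$,
\[
\Pp\Big(\sup_{t\le\tau}\sum_i\big|\varphi_1(\x_i(t))-\varphi_1(\x_i'(t))\big|>a\Big)\le\frac{CS^{-1/2}+C_S\sqrt{\varepsilon}}{a}.
\]
\end{thm}

The proof uses two elementary inequalities. First, if $f,G\ge0$ are $C^1$ functions of $s$ with $\partial_sG\le G$, then integration by parts gives, for every $S>0$,
\begin{equation}\label{Parts}
-\int_0^SG\,\partial_sf\,\e^{-5s/4}\dd s\le G(0)f(0)-\frac14\int_0^SGf\e^{-5s/4}\dd s.
\end{equation}
The second is of Hardy type.

\begin{lem}\label{LemHardy}
If $v_1\ge v_2\ge\dots\ge0$, then
\[
\int_1^\infty\Big(\inf_{k\ge1}(k+\lambda v_k)\Big)^2\frac{\dd\lambda}{\lambda^2}\le4+12\sum_{k\ge1}v_k.
\]
\end{lem}

\begin{proof}
Let $n(\lambda)$ be the least $k$ with $\lambda v_k\le k$. The infimum is at most $2n(\lambda)$. By monotonicity, $n(\lambda)^2=1+\sum_k(2k+1)\one_{\lambda v_k>k}$. The integral of the $k$-th indicator against $\lambda^{-2}\dd\lambda$ is at most $v_k/k$.
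\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStab}]
Put $G=H+H'$. By \eqref{HBounds} and \eqref{HSquare},
\begin{equation}\label{GBounds}
0\le\partial_sG\le G,\qquad\E\int_0^\tau G^2\dd t\le C\e^s,\qquad\E\int_0^\tau G\,\dd t\le C\e^{s/2}.
\end{equation}
For each fixed $s$, all the processes below are bounded on $[0,\tau]$, and the local martingales stopped at $\tau$ have bounded brackets.

\textbf{Step 1: the energy estimate.} Let $D=(L-\lambda\B)-(L'-\lambda\B')$. On $[0,\tau]$ we have $|D|\le\lambda R$ and $G\le\lambda R$. Also $\partial_sD=H-H'-\lambda(\B-\B')$, so that
\[
H^2-H'^2=G\,\partial_sD+\lambda G(\B-\B').
\]
The bracket of $D$ has density $\sum_i(h_i-h_i')^2\le G$. Using \eqref{ItoL} and $h_i\le\lambda\x_i$, we obtain for $0\le s\le S+1$, up to a martingale,
\[
\dd D^2\le-\frac{\theta}{2}G\,\partial_s(D^2)\dd t+CG(1+|D|)\dd t+C_S\big(|\B-\B'|\dd t+\dd\chi\big).
\]
Since $\varphi_\lambda'(x)\le\lambda x$, the initial value satisfies $\E D(s,0)^2\le C_S\varepsilon$. Take expectations at time $\tau$, integrate against $\e^{-5s/4}\dd s$, and apply \eqref{Parts} with $f=D^2$. The boundary term at $s=0$ is at most $C$. Using $CG(1+|D|)\le\frac{\theta}{16}GD^2+C'G$ and \eqref{GBounds}, we get
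\[
\frac{\theta}{16}\E\int_0^\tau\!\int_0^{S+1}GD^2\e^{-5s/4}\dd s\,\dd t\le C+C_S\varepsilon.
\]
Let $\Delta=L-L'=D+\lambda(\B-\B')$. Then $G\Delta^2\le2GD^2+C_S|\B-\B'|$, so
\begin{equation}\label{Energy}
\E\int_0^\tau\!\int_0^{S+1}G\Delta^2\e^{-5s/4}\dd s\,\dd t\le C+C_S\varepsilon.
\end{equation}

\textbf{Step 2: the signed difference.} We have $\partial_s\Delta=H-H'$, and both $|\partial_s\Delta|$ and $|\partial_s^2\Delta|$ are at most $G$. Integration by parts gives, for $t\le\tau$,
\begin{align*}
\int_0^{S+1}(\partial_s\Delta)^2\big(\e^{-s}-\e^{-S-1}\big)\dd s&\le R^2+2\int_0^{S+1}|\Delta|G\e^{-s}\dd s\\
&\le R^2+\int_0^{S+1}\big(G\Delta^2\e^{-5s/4}+G\e^{-3s/4}\big)\dd s.
\end{align*}
The weight on the left is at least $\e^{-s}/2$ on $[0,S]$. By \eqref{GBounds} and \eqref{Energy},
\begin{equation}\label{Signed}
\E\int_0^\tau\!\int_0^S(H-H')^2\e^{-s}\dd s\,\dd t\le C+C_S\varepsilon.
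\end{equation}

\textbf{Step 3: the absolute difference.} Define
\[
P=\sum_i(h_i-h_i')^+,\qquad Q=\sum_i(h_i-h_i')^-,\qquad W=P+Q=|H-H'|+2(P\wedge Q).
\]
The number $h_i-h_i'$ has the sign of $\delta_i$, and $|h_i-h_i'|\le\min\{1,\lambda|\delta_i|\}$. Hence $P\wedge Q\le k+\lambda\mathsf{v}_k$ for every $k$. Lemmas \ref{LemMin} and \ref{LemMass}, the latter applied to $\m$, give
\[
\theta\,\E\int_0^\tau\sum_k\mathsf{v}_k\,\dd t\le\E\sum_k\K_k^{\m}(\tau)\le\E\big[\|\m(\tau)\|-\Y^{\m}(\tau)\big]\le C.
\]
Combining this with Lemma \ref{LemHardy} and \eqref{Signed},
\[
\int_0^S\e^{-s}\,\E\int_0^\tau W^2\dd t\,\dd s\le C+C_S\varepsilon.
\]
So there is a deterministic $s\in[0,S]$ at which the integrand is at most $(C+C_S\varepsilon)/S$. Fix this value and $\lambda=\e^s$. By the Cauchy--Schwarz inequality and \eqref{GBounds},
\begin{equation}\label{GoodScale}
\frac1\lambda\E\int_0^\tau GW\dd t\le CS^{-1/2}+C_S\sqrt\varepsilon.
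\end{equation}

\textbf{Step 4: the $\ell^1$ estimate.} Consider
\[
U=\sum_i\big|\varphi_\lambda(\x_i)-\varphi_\lambda(\x_i')\big|=\Phi+\Phi'-2\Phi^{\m}.
\]
Apply \eqref{ItoPhi} to the three terms. Since $H-H^{\m}=P$ and $H'-H^{\m}=Q$,
\[
H^2+H'^2-2(H^{\m})^2\le2GW,\qquad0\le H_2+H_2'-2H_2^{\m}=\sum_i|h_i^2-h_i'^2|\le GW.
\]
The derivative of $x\varphi_\lambda'(x)$ lies between $0$ and $2\varphi_\lambda'(x)$, so $\sum_i|\x_ih_i-\x_i'h_i'|\le2U$. The forcing of $\m$ enters with a negative sign and may be dropped. Thus, up to a martingale,
\[
\dd U\le|\eta|U\dd t+\frac{C}{\lambda}GW\dd t+\lambda\,\dd\chi.
\]
Also $\E U(0)\le\lambda\varepsilon$. By \eqref{GoodScale}, every stopping time $\sigma\le\tau$ satisfies
\[
\E U(\sigma)\le CS^{-1/2}+C_S\sqrt\varepsilon.
\]
Take for $\sigma$ the minimum of $\tau$ and the first time that $U$ exceeds $a$. The theorem follows because $\varphi_\lambda'\ge\varphi_1'$ for $\lambda\ge1$.
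\end{proof}

\begin{cor}\label{CorCauchy}
Two solutions of \eqref{ISDE} with the same initial condition, Brownian motions and influx are indistinguishable. More generally, let $\x^n$ be forced solutions driven by $\w$. Suppose that, in probability, $\x_i^n(0)$ converges and $\K_i^n(T)\to0$ for all $i,T$, and that $\B^n$ converges in $L^1_{\mathrm{loc}}(\R_+)$. Then each $\x_i^n$ converges locally uniformly, in probability.
\end{cor}

\begin{proof}
Multiplying a forced solution by the indicator of an event in $\F_0$ gives a forced solution. So we may restrict any pair to the event $\{\|\x(0)\|+\|\x'(0)\|\le R/2\}$. For the first claim $\varepsilon=0$, and we let $S\to\infty$ and then $R\to\infty$.

For the second, $\B^n(T)\le\int_T^{T+1}\B^n\dd t$ is tight. By \eqref{Tight}, for large $R$ the restriction above and the stopping before time $T$ only affect an event of small probability, uniformly over pairs $(\x^n,\x^l)$. For every $k$, \eqref{Elem} and Lemma \ref{LemMass} give
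\[
\chi(\tau)\le R\sum_{i\le k}\big(\K_i^n(T)+\K_i^l(T)\big)+\frac{R^2}{k}.
\]
The terms with $i>k$ in $\sum_i|\x_i^n(0)^2-\x_i^l(0)^2|$ also contribute at most $R^2/k$. Hence $\varepsilon\to0$ as $n,l\to\infty$, by bounded convergence. Now let $S\to\infty$ in Theorem \ref{ThmStab}. Since $\varphi_1$ has a continuous inverse, each $\x_i^n$ is a Cauchy sequence.
\end{proof}

\section{The ISDE}\label{SecISDE}

\subsection{Limits of forced solutions}

\begin{prop}\label{PropClosed}
Let $\x^n$ be forced solutions driven by $\w$. Suppose that, in probability, $\x_i^n\to\x_i$ and $\K_i^n\to\K_i$ locally uniformly for each $i$, and $\B^n\to\B$ in $L^1_{\mathrm{loc}}(\R_+)$. Assume that $\B$ is finite, non-decreasing and left-continuous with $\B(0)=\|\x(0)\|$, and that each $\K_i-\K_{i+1}$ is non-decreasing. Then $\x$ is a forced solution with forcing $\K$ and supply $\B$. Moreover, $\Y^n\to\Y$ locally uniformly, in probability.
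\end{prop}

\begin{proof}
By \eqref{Tight}, $\sup_{[0,T]}\|\x^n\|$ is tight, so $\|\x\|$ is locally bounded. By \eqref{Elem}, $\sum_i(\x_i^n-\x_i)^2\to0$ locally uniformly in probability. Therefore the martingale part of $\Y^n$ converges to $\mathsf{M}=\sum_i\int\x_i\dd\w_i$, and $\Y_k^n\to\Y_k$ for each $k$. The drift of $\Y^n$ is $-\frac\eta2(\B^n+\Y^n)$. By Gronwall's lemma, $\Y^n$ converges locally uniformly to the solution of
\[
\tilde\Y(t)=\mathsf{M}(t)-\frac\eta2\int_0^t(\B+\tilde\Y)\dd u.
\]
Pass to a subsequence along which all these limits hold almost surely. Then $\|\x^n\|\to\B+\tilde\Y$ at almost every time, with locally uniform bounds. By Fatou's lemma, $\varrho=\B+\tilde\Y-\|\x\|\ge0$ almost everywhere.

\textbf{No mass remains at the origin.} By \eqref{Partial}, $\J_k^n$ converges locally uniformly to the continuous non-decreasing process
\[
\mathsf{I}_k=\Ss_k-\Ss_k(0)-\Y_k-\sum_{i\le k}\K_i.
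\]
We have $\mathsf{I}_k\le\|\x\|-\Y_k$, and $\Y_k$ converges along a subsequence of $k$. Thus, almost surely,
\begin{equation}\label{LimInf}
\liminf_{k\to\infty}\mathsf{I}_k(t)<\infty\quad\text{for all }t.
\end{equation}
By \eqref{Elem},
\begin{equation}\label{Split}
\sum_{i\le k<j}F_{ij}(\x^n)=k\big(\|\x^n\|-\Ss_k^n\big)+\sum_{i\le k<j}\frac{(\x_j^n)^2}{\x_i^n-\x_j^n}.
\end{equation}
The summands on the right are non-negative and lower semicontinuous functions of the configuration. Fatou's lemma gives
\[
\dd\mathsf{I}_k\ge\theta k\varrho\,\dd t+\theta\sum_{i\le k<j}F_{ij}(\x)\dd t.
\]
So the drift of $\x$ is integrable, and by \eqref{LimInf}, $\varrho=0$ almost everywhere. It follows that $\tilde\Y=\Y$, and that $\B=\|\x\|-\Y$ at almost every time.

\textbf{There are no reflection terms.} The processes $\mathsf{E}_k=\mathsf{I}_k-\J_k$ are continuous and non-decreasing. With $\mathsf{E}_0=0$, we have
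\[
\dd\x_k=\x_k\dd\w_k-\frac\eta2\x_k\dd t+b_k(\x)\dd t+\dd\K_k+\dd\mathsf{E}_k-\dd\mathsf{E}_{k-1}.
\]
Fix $k$ and put $\mathsf{z}=\x_k-\x_{k+1}$. On a compact time interval where $\mathsf{z}>0$, the last sum in \eqref{Split} converges uniformly, by \eqref{Elem}. Hence $\dd\mathsf{E}_k$ is carried by $\{\mathsf{z}=0\}$.

Next,
\[
\int_0^t\one_{\mathsf{z}>0}\frac{\dd\langle\mathsf{z}\rangle}{\mathsf{z}}\le\int_0^t\big(\mathsf{z}+2F_{k,k+1}(\x)\big)\dd u<\infty.
\]
By the occupation formula and the right-continuity of local times in space, the local time of $\mathsf{z}$ at zero vanishes. Since $\mathsf{z}\ge0$, Tanaka's formula gives $\one_{\mathsf{z}=0}\dd\mathsf{z}=0$. At almost every time with $\mathsf{z}=0$ we have $\x_k=\x_{k+1}=0$, and then $b_k(\x)=b_{k+1}(\x)=0$. The finite variation part of $\one_{\mathsf{z}=0}\dd\mathsf{z}=0$ therefore reads
\[
2\,\dd\mathsf{E}_k=\one_{\mathsf{z}=0}\big(\dd\mathsf{E}_{k-1}+\dd\mathsf{E}_{k+1}-\dd(\K_k-\K_{k+1})\big)\le\dd\mathsf{E}_{k-1}+\dd\mathsf{E}_{k+1}.
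\]
So, for each $t$, the sequence $k\mapsto\mathsf{E}_k(t)$ is convex and non-negative, and it vanishes at $k=0$. Hence $\mathsf{E}_k(t)/k$ is non-decreasing. Since $\mathsf{E}_k\le\mathsf{I}_k$, \eqref{LimInf} forces $\mathsf{E}_k\equiv0$.

Thus $\x$ is a forced solution with forcing $\K$. Its supply agrees with $\B$ at time zero and at almost every time. By left-continuity the two are equal.
\end{proof}

\subsection{The finite-dimensional diffusions}

We use the following facts about Dyson Brownian motion,
\begin{equation}\label{DBM}
\dd\y_i=\dd\w_i+\theta\sum_{j\le N,\,j\neq i}\frac{\dd t}{\y_i-\y_j},\qquad\y_1\ge\dots\ge\y_N.
\end{equation}
For every $\beta>0$ and every ordered initial condition, it has a pathwise unique strong solution for which all $1/|\y_i-\y_j|$ are locally integrable in time \cite[Theorem 3.1]{CL}. If $\beta\ge1$, there are no collisions at positive times \cite[Proposition 4.3.5]{AGZ}.

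\begin{lem}\label{LemFinite}
Let $N\ge1$ and $c\ge0$. From every $\F_0$-measurable initial condition with $\x_i(0)=0$ for $i>N$, there is a unique forced solution with $\x_i\equiv0$ for $i>N$ and $\K_i(t)=ct\one_{i\le N}$. It is a strong solution, and its supply is $\|\x(0)\|+Nct$. If two such solutions satisfy $\x(0)\le\x'(0)$ coordinatewise, then $\x\le\x'$ at all times.
\end{lem}

\begin{proof}
The formula for the supply follows by adding the equations. Given two such solutions, Lemma \ref{LemMin} gives $\dd\K_i^{\m}\ge c\,\dd t$ for $i\le N$. Adding the equations again shows that
\begin{equation}\label{Super}
\e^{\eta t/2}\sum_i(\x_i-\x_i')^+=\e^{\eta t/2}\big(\|\x\|-\|\m\|\big)
\end{equation}
is a non-negative local supermartingale. This proves comparison and uniqueness.

For existence, first let $\x(0)$ be deterministic with $\x_N(0)>0$. In the coordinates $\y_i=\log\x_i$, the equation is \eqref{DBM} with the additional drift
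\begin{equation}\label{Extra}
\theta\sum_{j\le N,\,j\neq i}r(\y_i-\y_j)-\frac{1+\eta}{2}+c\e^{-\y_i},\qquad r(u)=\frac{1}{\e^u-1}-\frac1u.
\end{equation}
The function $r$ is bounded. Replace $\e^{-\y_i}$ by $\e^{-\y_i}\wedge n$. Girsanov's theorem then gives a weak solution. The pair force $f(u)=1/(\e^u-1)$ is decreasing for $u>0$ and satisfies $f(u)+f(-u)=-1$. Hence the Euclidean distance between two solutions with the same noise is non-increasing, and the Yamada--Watanabe theorem gives a strong solution.

The exponential of this solution is a forced solution with supply at most $\|\x(0)\|+Nct$. So \eqref{Tight} bounds $\y_1$ from above on $[0,T]$, in probability and uniformly in $n$. Also $\sum_i\y_i(t)\ge\sum_i(\y_i(0)+\w_i(t))-Ct$, with $C$ independent of $n$. Together these bound $\y_N$ from below. The truncated solutions therefore patch together to a global solution.

This also covers positive initial conditions with countably many values. In general, start from $(\lfloor n\x_i(0)\rfloor+1)/n$ for $i\le N$. The maximal inequality for \eqref{Super} shows that these solutions form a Cauchy sequence, locally uniformly in probability. Proposition \ref{PropClosed} identifies the limit.
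\end{proof}

\subsection{Proof of Theorem \ref{ThmClass} and Theorem \ref{ThmConv}}

\begin{proof}[Proof of Theorem \ref{ThmClass}]
(i) The first assertions are contained in Lemma \ref{LemMass}. As $\lambda\to\infty$, we have $\Phi\uparrow\|\x\|$ and $\x_ih_i\uparrow\x_i$. Also $H_2/\lambda\le\sum_i\x_i/(1+\lambda\x_i)\downarrow0$. Passing to the limit in \eqref{ItoPhi} and comparing with \eqref{Influx} gives \eqref{InfluxTail}.

(ii) Uniqueness is in Corollary \ref{CorCauchy}. For existence, we may work in the augmented filtration generated by $\x(0)$, $\w$ and $\A$. Set $\A=0$ at negative times and $a_k=\lfloor N\A(k/N)\rfloor$. Let $\A^N$ be the continuous process with $\A^N(0)=0$ and slope $a_k-a_{k-1}$ on $[k/N,(k+1)/N]$. Then
\[
\A(t-2/N)-1/N\le\A^N(t)\le\A(t).
\]
The slope on the $k$-th interval is $\F_{k/N}$-measurable and takes countably many values. Applying Lemma \ref{LemFinite} on successive intervals gives an $N$-particle forced solution started from $(\x_i(0))_{i\le N}$, with $\K_i=\A^N/N$ for $i\le N$. Its supply converges to $\|\x(0)\|+\A$ in $L^1_{\mathrm{loc}}$, and each $\K_i$ tends to zero. Corollary \ref{CorCauchy} and Proposition \ref{PropClosed} provide the required solution.

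(iii) Let $q\ge0$ be rational and suppose $\x_k(q)>0$. We have $F_{ij}\cdot(1/\x_i-1/\x_j)=-1$, and the particles with label above $k$ contribute a positive drift to the first $k$. So until $\x_k$ reaches zero,
\[
\sum_{i\le k}\log\frac{\x_i(t)}{\x_i(q)}\ge\sum_{i\le k}\big(\w_i(t)-\w_i(q)\big)-\frac{k(1+\eta)+\theta k(k-1)}{2}(t-q).
\]
As $\x_1$ is locally bounded, $\x_k$ never reaches zero after $q$. Consequently, if $\x_k(t)=0$, then $\x_j=0$ on $[0,t]$ for all $j\ge k$. In that case \eqref{Partial} gives $\A(t)=0$.

Now let $\beta\ge1$. Fix $k,n\in\mathbb{N}$ and a rational $q\ge0$. Let $\sigma$ be the minimum of $q+n$ and the first time after $q$ at which $\x_k-\x_{k+1}<1/n$ or $\|\x\|>n$. On $[q,\sigma)$, the logarithms of the first $k$ particles solve \eqref{DBM} with a bounded additional drift. This drift is \eqref{Extra} with $N=k$ and $c=0$, plus $\theta\sum_{j>k}\x_j/(\x_i-\x_j)\le\theta n^2$. By Girsanov's theorem and pathwise uniqueness for \eqref{DBM}, these particles do not collide during $(q,\sigma)$.

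If $\x_i(t)=\x_{i+1}(t)>0$ at some $t>0$, then $\x_k(t)>\x_{k+1}(t)$ for some $k>i$, because $\x_j(t)\to0$. So $t$ belongs to one of the countably many intervals above, and this has probability zero.
\end{proof}

\begin{rmk}\label{RmkCollide}
While $\x_2>0$, the process $\mathsf{u}=\log(\x_1/\x_2)$ has martingale part $\w_1-\w_2$ and drift at most $\theta\coth(\mathsf{u}/2)$. The one-dimensional diffusion with this drift behaves near zero like a Bessel process of dimension $1+\beta$. By comparison, for $\beta<1$ the top two particles collide with positive probability.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{ThmConv}]
The supply of $\x^\omega$ is $\gamma+\kappa t$ for $t>0$. Hence $\bg(t)=\gamma+\kappa t+\Y(t)$ for all $t\ge0$, and $\X^\omega$ is continuous. The process $\x^{(N)}$ has forcing $\kappa t/N$ in its first $N$ coordinates and supply $\|\x^{(N)}(0)\|+\kappa t$. By Corollary \ref{CorCauchy} and Proposition \ref{PropClosed}, $\x_i^{(N)}\to\x_i^\omega$ and $\Y^{(N)}\to\Y$, locally uniformly in probability. This is the claimed convergence in $C(\R_+,\Omega_+)$. For the $\ell^1$ statement, use
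\[
\|\x^{(N)}-\x^\omega\|\le2\sum_{i\le k}|\x_i^{(N)}-\x_i^\omega|+2\sum_{i>k}\x_i^\omega+\big|\|\x^{(N)}\|-\|\x^\omega\|\big|.
\]
By Dini's theorem, the middle term tends to zero as $k\to\infty$, uniformly on any compact interval where $\|\x^\omega\|=\bg$.

The same argument shows that $\X^{\omega_n}\to\X^\omega$ in probability whenever $\omega_n\to\omega$ in probability, with all initial conditions $\F_0$-measurable. For deterministic $\omega$, the process $\X^\omega$ is a measurable function of $\w$, and its law does not depend on the probability space. Approximating a random $\omega$ by ones with countably many values, we see that the conditional law of $\X^\omega$ given $\F_0$ is the law obtained by freezing $\omega$. By uniqueness, $\X^\omega(t+\cdot)$ is the process started from $\X^\omega(t)$ and driven by $\w(t+\cdot)-\w(t)$. This proves the Markov property.

It remains to check that the semigroup preserves vanishing at infinity. Since $\sum_i\x_i^2\le\bg^2$, It\^o's formula gives
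\[
\log\bg(t)\ge\log\gamma+\mathsf{N}(t)-\frac{1+|\eta|}{2}t,
\]
where $\mathsf{N}$ is a martingale with $\langle\mathsf{N}\rangle_t\le t$. So $\bg(t)\to\infty$ in probability as $\gamma\to\infty$.
\end{proof}

\section{Rigidity of the paths}\label{SecRigid}

In this section $\x=\x^\omega$, unless stated otherwise, and $0<t_0<T$ are fixed.

\subsection{Positive influx}

\begin{prop}\label{PropRigidPos}
If $\kappa>0$, then \eqref{Rigid} holds almost surely.
\end{prop}

\begin{proof}
Let $\bar H=(2\kappa\lambda/\theta)^{1/2}$, so that $\theta\bar H^2/2=\kappa\lambda$ and $\partial_s(2\bar H)=\bar H$. For $t>0$ put
\[
D=L-2\bar H,\qquad G=H+\bar H,
\]
and extend $D$ to $t=0$ by continuity. Fix $R>\gamma$ and let $\tau=T\wedge\inf\{t:\|\x(t)\|>R\}$. Constants may now also depend on $\kappa$. The bounds \eqref{GBounds} hold for this $G$ and $s\ge0$, and $|D|\le C\lambda$ on $[0,\tau]$. By \eqref{ItoL}, up to a martingale,
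\[
\dd(t^9D^4)\le\Big[9t^8D^4-\frac\theta2t^9G\,\partial_s(D^4)+Ct^9G\big(|D|^3+D^2\big)\Big]\dd t.
\]
The last term is at most $\frac{\theta}{16}t^9GD^4+C'G$. The first is at most $\frac{\theta}{16}t^9GD^4+C'$. Indeed, either $t\bar H\ge144/\theta$, or $t\le C\lambda^{-1/2}$ and then $t^8D^4\le C$. Integrate in $s$ and apply \eqref{Parts} with $f=D^4$. For every stopping time $\sigma\le\tau$, we obtain
\[
\E\Big[\sigma^9\int_0^SD(s,\sigma)^4\e^{-5s/4}\dd s\Big]\le C,
\]
with $C$ independent of $S$. Use first passage times for $\sigma$, and then let $S\to\infty$ and $R\to\infty$. This shows that, almost surely,
\begin{equation}\label{Fourth}
\sup_{t_0\le t\le T}\int_0^\infty D(s,t)^4\e^{-5s/4}\dd s<\infty.
\end{equation}

Work on this event, and take any $t_n\in[t_0,T]$ and $s_n\to\infty$. Put $\alpha=(2\kappa/\theta)^{1/2}$. By \eqref{Fourth}, the convex functions $v\mapsto\e^{-s_n/2}L(s_n+v,t_n)$ converge in $L^4_{\mathrm{loc}}(\R)$ to $2\alpha\e^{v/2}$. By convexity, they and their derivatives converge pointwise. Let $\nu_n$ be the measure with an atom of mass $\e^{-s_n/2}$ at each point $\e^{-s_n}/\x_i(t_n)$. With $z=\e^v$, the convergence of the derivatives says that
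\[
\int\frac{\nu_n(\dd a)}{z+a}\longrightarrow\frac{\alpha}{\sqrt z}=\int_0^\infty\frac{1}{z+a}\,\frac{\alpha\,\dd a}{\pi\sqrt a},\qquad z>0.
\]
The continuity theorem for Stieltjes transforms gives $\nu_n([0,1])\to2\alpha/\pi$. Since the sequences were arbitrary,
\[
\lambda^{-1/2}\,\#\{i:\x_i(t)\ge1/\lambda\}\longrightarrow\frac{2\alpha}{\pi}\qquad\text{as }\lambda\to\infty,
\]
uniformly in $t\in[t_0,T]$. Inverting this relation gives $k^2\x_k(t)\to4\alpha^2/\pi^2=16\kappa/(\beta\pi^2)$, uniformly on the same interval.
\end{proof}

\subsection{No influx at positive times}

\begin{prop}\label{PropRigidZero}
Part (ii) of Theorem \ref{ThmRigid} holds.
\end{prop}

\begin{proof}
First consider \eqref{FSDE} with $\kappa=0$ and $N>k$, started from the positive points $x_i+(\gamma-\|\bx\|)/N$. Its coordinates stay positive by Theorem \ref{ThmClass}(iii). Let $e_k$ be the $k$-th elementary symmetric polynomial in these coordinates, and put $\pi_i^k=x_i\partial_i\log e_k$. Since $e_k$ is affine in each variable and $\sum_{i<j}F_{ij}(\partial_i-\partial_j)e_k=-\binom k2e_k$, It\^o's formula gives
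\[
\dd\log e_k=\sum_i\pi_i^k\dd\w_i-\frac12\Big[\sum_i(\pi_i^k)^2+\eta k+\theta k(k-1)\Big]\dd t.
\]
We have $0\le\pi_i^k\le1$ and $\sum_i\pi_i^k=k$. Also $\pi_i^k\ge\pi_i^{k-1}$, by Newton's inequality for the variables other than $x_i$. So the numbers $\pi_i^k-\pi_i^{k-1}$ form a probability vector, and
\begin{equation}\label{Ratio}
\Big|\log\frac{e_k(t)}{e_{k-1}(t)}-\log\frac{e_k(0)}{e_{k-1}(0)}+\theta(k-1)t\Big|\le|\mathsf{N}_k(t)|+\Big(1+\frac{|\eta|}{2}\Big)t,
\end{equation}
where $\mathsf{N}_k$ is a martingale with $\langle\mathsf{N}_k\rangle_t\le t$.

Let $\mathsf{V}_k=\sum_{i\ge k}\x_i^{(N)}$. Separating the largest index in each monomial gives $e_k\le e_{k-1}\mathsf{V}_k$. On the other hand,
\[
ke_k=\sum_{|I|=k-1}\Big(\prod_{i\in I}\x_i^{(N)}\Big)\sum_{j\notin I}\x_j^{(N)}\ge e_{k-1}\mathsf{V}_k.
\]
Combining these bounds with \eqref{Ratio} and the exponential martingale inequality, we get
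\[
\Pp\Big(\sup_{t\le T}\Big|\log\frac{\mathsf{V}_k(t)}{\mathsf{V}_k(0)}+\theta kt\Big|>2\log k+C\Big)\le2\e^{-(\log k)^2/(2T)},
\]
where $C$ depends only on $\beta,\eta,T$. By Theorem \ref{ThmConv}, the same bound holds in the limit. From now on, $\mathsf{V}_k=\bg-\sum_{i<k}\x_i$ denotes the limiting process. The Borel--Cantelli lemma gives, almost surely for all large $k$,
\begin{equation}\label{TailSum}
\sup_{t\le T}\big|\log\mathsf{V}_k(t)-\log\mathsf{V}_k(0)+\theta kt\big|\le3\log k.
\end{equation}

Let $l=\lceil7(\theta t_0)^{-1}\log k\rceil$. For $t\in[t_0,T]$ and large $k$, \eqref{TailSum} and $\mathsf{V}_{k+l}(0)\le\mathsf{V}_k(0)$ give
\[
\mathsf{V}_{k+l}(t)\le k^3(2k)^3\e^{-\theta lt_0}\mathsf{V}_k(t)\le\tfrac12\mathsf{V}_k(t).
\]
Since $\mathsf{V}_k-\mathsf{V}_{k+l}\le l\x_k$, we conclude that $\mathsf{V}_k(t)/(2l)\le\x_k(t)\le\mathsf{V}_k(t)$. Together with \eqref{TailSum}, this proves the claim.
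\end{proof}

\subsection{Proof of Theorem \ref{ThmRigid}}

Part (ii) is Proposition \ref{PropRigidZero}, and part (i) for $\kappa>0$ is Proposition \ref{PropRigidPos}. For $\kappa=0$, part (i) follows from (ii) unless $\gamma=x_1+\dots+x_k$ for some $k$. In that case uniqueness shows that $\x^\omega$ is a $k$-particle system, and (i) is trivial.

For (iii), let $c=16\kappa/(\beta\pi^2)$. For each $c'>0$ we have $\sum_k\lambda c'/(k^2+\lambda c')\sim\frac\pi2\sqrt{\lambda c'}$ as $\lambda\to\infty$. So \eqref{Rigid} implies $H^2/\lambda\to\pi^2c/4$, locally uniformly in $t>0$. By \eqref{InfluxTail}, for rational $0<t'<t$,
\[
\A(t)-\A(t')=\frac{\beta\pi^2c}{16}(t-t')=\kappa(t-t').
\]
By \eqref{Influx}, $\A(0+)=\gamma-\|\bx\|$. Thus $\x$ and $\x^\omega$ have the same influx, and they coincide by Theorem \ref{ThmClass}. \qed

\section{Invariant measure and convergence to equilibrium}\label{SecEq}

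In this section $\kappa=1/2$, and $(\mathfrak{P}_t)_{t\ge0}$ is the semigroup of $\X$.

\subsection{Duality with one particle}

Let $\Gamma_i$ be independent gamma variables with shape $\theta$ and scale $1$, and let $\mathsf{b}$ be a Brownian motion. We take these to be independent of each other and of everything else. Define
\[
\xi(\omega)=\gamma-\|\bx\|+\frac1\theta\sum_ix_i\Gamma_i,\qquad\mathcal{E}_t=\e^{\mathsf{b}(t)-(1+\eta)t/2},\qquad\mathcal{I}_t=\frac12\int_0^t\mathcal{E}_u\dd u.
\]
The Laplace transform of $\xi(\omega)$ is the continuous function on $\Omega_+$ given by
\[
f_\lambda(\omega)=\E\,\e^{-\theta\lambda\xi(\omega)}=\e^{-\theta\lambda(\gamma-\|\bx\|)}\prod_i(1+\lambda x_i)^{-\theta}.
\]
It satisfies $\e^{-\theta\lambda\gamma}\le f_\lambda(\omega)\le(1+\lambda\gamma)^{-\theta}$.

\begin{lem}\label{LemDual}
For $\omega\in\Omega_+$ and $t,\lambda>0$,
\begin{equation}\label{Dual}
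\E f_\lambda\big(\X^\omega(t)\big)=\E\exp\big(-\theta\lambda(\mathcal{E}_t\xi(\omega)+\mathcal{I}_t)\big).
\end{equation}
Equivalently, $\xi(\X^\omega(t))$ has the law of $\mathcal{E}_t\xi(\omega)+\mathcal{I}_t$. For the finite system started from $\omega$, \eqref{Dual} holds with $\ge$ in place of equality.
\end{lem}

\begin{proof}
At positive times $f_\lambda(\X)=\e^{-\theta L}$. We have $\lambda\partial_\lambda\e^{-\theta L}=-\theta H\e^{-\theta L}$ and $\lambda^2\partial_\lambda^2\e^{-\theta L}=(\theta^2H^2+\theta H_2)\e^{-\theta L}$. By \eqref{ItoL} with $\dd\B=\dd t/2$, up to a local martingale,
\[
\dd f_\lambda(\X)=\mathcal{G}f_\lambda(\X)\dd t+\theta\lambda f_\lambda(\X)\sum_ih_i\dd\K_i,\qquad\mathcal{G}=\frac{\lambda^2}{2}\partial_\lambda^2-\frac{\eta\lambda}{2}\partial_\lambda-\frac{\theta\lambda}{2}.
\]
Because $f_\lambda$ is a Laplace transform, each $\lambda^k\partial_\lambda^kf_\lambda$ is bounded and continuous on $(0,\infty)\times\Omega_+$. Thus $\psi(t,\lambda)=\E f_\lambda(\X(t))$ is a classical solution of $\partial_t\psi=\mathcal{G}\psi$. For the finite system it satisfies $\partial_t\psi\ge\mathcal{G}\psi$. It follows that $\psi(t-u,\lambda\mathcal{E}_u)\e^{-\theta\lambda\mathcal{I}_u}$, $0\le u\le t$, is a bounded martingale, respectively supermartingale. Compare its expectations at $u=0$ and $u=t$.
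\end{proof}

If $\eta\le-1$, then $\mathcal{I}_t\to\infty$ almost surely, and \eqref{Dual} gives $\E\e^{-\theta\bg(t)}\to0$. This is the first assertion of Theorem \ref{ThmEq}.

From now on $\eta>-1$. Then $\mathcal{E}_t\to0$ almost surely. By Dufresne's identity \cite{Duf}, $1/\mathcal{I}_\infty$ has the gamma distribution with shape $1+\eta$. In particular, for $r>0$,
\begin{equation}\label{Moments}
\E\,\mathcal{I}_\infty^r<\infty\quad\Longleftrightarrow\quad r<1+\eta.
\end{equation}

\subsection{The invariant measure}

\begin{prop}\label{PropInv}
The measure $\mathfrak{M}$ described in Theorem \ref{ThmEq} is a reversible probability measure for $\X$. If $\omega$ has law $\mathfrak{M}$, then $\xi(\omega)$ has the law of $\mathcal{I}_\infty$.
\end{prop}

\begin{proof}
Let $\mathfrak{M}_N$ be the law of $(\bx,\|\bx\|)$, where $x_i=1/u_i$ for $i\le N$ and $(u_i)$ has density \eqref{Laguerre}. We first check that $\mathfrak{M}_N$ is reversible for \eqref{FSDE}, including when there are collisions. The drift \eqref{Extra}, with $c=1/(2N)$, is the gradient of the smooth symmetric function
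\[
\mathcal{U}(\mathbf{y})=\theta\sum_{i<j}\log\frac{\e^{y_i}-\e^{y_j}}{y_i-y_j}-\Big(\theta(N-1)+\frac{1+\eta}{2}\Big)\sum_iy_i-\frac{1}{2N}\sum_i\e^{-y_i}.
\]
For every $\beta>0$, the process \eqref{DBM} is a radial Dunkl process, and it is symmetric with respect to $\prod_{i<j}(y_i-y_j)^\beta\dd\mathbf{y}$, see \cite{RoV,Demni}. By Girsanov's theorem, It\^o's formula and non-explosion, the law of $\log\x^{(N)}$ on $[0,t]$ has a density with respect to it of the form
\[
\exp\Big(\mathcal{U}(\y(t))-\mathcal{U}(\y(0))-\int_0^tV(\y(u))\dd u\Big),
\]
with $V$ continuous. Hence $\log\x^{(N)}$ is symmetric with respect to $\e^{2\mathcal{U}}\prod_{i<j}(y_i-y_j)^\beta\dd\mathbf{y}$. The substitution $u_i=\e^{-y_i}$ turns this measure into \eqref{Laguerre}.

Apply Lemma \ref{LemDual} to the stationary finite system and let $t\to\infty$. This gives
\[
\int(1+\lambda\gamma)^{-\theta}\dd\mathfrak{M}_N\ge\int f_\lambda\,\dd\mathfrak{M}_N\ge\E\,\e^{-\theta\lambda\mathcal{I}_\infty}.
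\]
The right-hand side tends to $1$ as $\lambda\downarrow0$, so the measures $\mathfrak{M}_N$ are tight on $\Omega_+$. By Theorem \ref{ThmConv}, every limit point is reversible for $\X$, and in particular invariant. It is therefore carried by $\{\gamma=\|\bx\|\}$. Its $\bx$-marginal is identified by the theorem of Ram\'irez and Rider, so it equals $\mathfrak{M}$. For the last assertion, integrate \eqref{Dual} against $\mathfrak{M}$ and let $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmEq}}

\textbf{The coupling estimate.} Let $\x^0$ be the solution started from $(\mathbf{0},0)$. By Lemma \ref{LemFinite} and Theorem \ref{ThmConv}, $\x^\omega\ge\x^0$ coordinatewise. Define $\ell(\omega)=\E\log(1+\xi(\omega))$. Suppose $\bx\ge\bx'$, and put $\omega_1=(\bx,\|\bx\|)$ and $\omega_2=(\bx',\|\bx'\|)$. Concavity of the logarithm gives
\[
\ell(\omega_1)-\ell(\omega_2)\ge\sum_i(x_i-x_i')\,\E\Big[\frac{\Gamma_i/\theta}{1+\xi(\omega_1)}\Big]\ge\frac{\|\bx-\bx'\|}{(1+1/\theta)(1+\|\bx\|)}.
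\]
The last step is Jensen's inequality under the probability measure with density $\Gamma_i/\theta$, for which $\xi(\omega_1)$ has mean $\|\bx\|+x_i/\theta$. On the other hand, Lemma \ref{LemDual} and the inequality $\log(1+z)\le z^p/p$ give
\[
\E\big[\ell(\X^\omega(t))-\ell(\X^0(t))\big]=\E\log\Big(1+\frac{\mathcal{E}_t\xi(\omega)}{1+\mathcal{I}_t}\Big)\le\frac1p\,\E\mathcal{E}_t^p\;\E\xi(\omega)^p.
\]
Since $\E\mathcal{E}_t^p=\e^{-\mathfrak{g}t}$, we obtain
\begin{equation}\label{FromZero}
\E\left[\frac{\|\x^\omega(t)-\x^0(t)\|}{1+\|\x^\omega(t)\|}\right]\le\frac{1+1/\theta}{p}\,\e^{-\mathfrak{g}t}\,\E\xi(\omega)^p.
\end{equation}
Here $\E\xi(\omega)^p\le\gamma^p$. Its integral against $\mathfrak{M}$ is finite, by Proposition \ref{PropInv} and \eqref{Moments}. Adding \eqref{FromZero} for $\x^\omega$ and for $\x^{\mathrm{eq}}$ proves \eqref{Rate}. In particular, $\X^\omega(t)$ converges in law to $\mathfrak{M}$ for every $\omega$, so $\mathfrak{M}$ is the only invariant probability measure.

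\textbf{Lower bound on the gap.} We have $\E\xi(\omega)=\gamma$ and $\E\xi(\omega)^2\le(1+1/\theta)\gamma^2$. By the Paley--Zygmund inequality, the functions $g_q(\omega)=\E\xi(\omega)^q$ satisfy
\begin{equation}\label{PZ}
c_\beta\gamma^q\le g_q(\omega)\le\gamma^q,\qquad0<q\le1,
\end{equation}
with $c_\beta>0$. In particular, $\gamma^p$ is $\mathfrak{M}$-integrable.

Suppose that some coupling satisfies \eqref{Rate} with an exponent $c$ in place of $\mathfrak{g}$. Consider functions $f=\psi_1(x_1,\dots,x_k)\psi_2(\gamma)$, with $\psi_1,\psi_2$ Lipschitz and compactly supported. On $\{\gamma=\|\bx\|\}$ they satisfy
\[
|f(\omega)-f(\omega')|\le C_f\frac{\|\bx-\bx'\|}{1+\|\bx\|+\|\bx'\|}.
\]
Hence $\bar f=f-\mathfrak{M}(f)$ obeys $\langle\bar f,\mathfrak{P}_t\bar f\rangle\le C_f'\e^{-ct}$ in $L^2(\mathfrak{M})$. The semigroup is self-adjoint, so the spectral measure of $\bar f$ for the negative of the generator is carried by $[c,\infty)$. The functions $\bar f$ span a dense subspace of the centred functions. Therefore the gap is at least $c$, and in particular at least $\mathfrak{g}$.

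\textbf{Upper bound on the gap.} It remains to show that the gap is at most $\mathfrak{g}$, which also rules out $c>\mathfrak{g}$.

Let $\eta>1$. Then $\gamma\in L^2(\mathfrak{M})$, by \eqref{Moments} and $\gamma^2\le\E\xi(\omega)^2$. It is not constant under $\mathfrak{M}$, since $\bg$ has a non-zero bracket. By Lemma \ref{LemDual}, $\mathfrak{P}_t(\gamma-1/\eta)=\e^{-\eta t/2}(\gamma-1/\eta)$. So the gap is at most $\eta/2$.

Let $-1<\eta\le1$ and $0<q<p=(1+\eta)/2$. Then $g_q\in L^2(\mathfrak{M})$ by \eqref{Moments}, and Lemma \ref{LemDual} gives $\mathfrak{P}_tg_q\ge\e^{-q(1+\eta-q)t/2}g_q$. If the gap is $c$, it follows that
\begin{equation}\label{GapUpper}
\e^{-q(1+\eta-q)t/2}\le\frac{\langle g_q,\mathfrak{P}_tg_q\rangle}{\mathfrak{M}(g_q^2)}\le\frac{\mathfrak{M}(g_q)^2}{\mathfrak{M}(g_q^2)}+\e^{-ct}.
\end{equation}
As $q\uparrow p$, the quantity $\mathfrak{M}(g_q)$ stays bounded. Since $1+\eta\le2$, we have $\E\xi(\omega)^{1+\eta}\le C\gamma^{1+\eta}$, so \eqref{Moments} shows that $\mathfrak{M}(\gamma^{1+\eta})=\infty$. By \eqref{PZ}, $\mathfrak{M}(g_q^2)\to\infty$. Letting $q\uparrow p$ in \eqref{GapUpper} gives $c\le\mathfrak{g}$. \qed

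\end{document}
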